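\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\R}{{\cal R}}

\begin{document}
\title{Optimal removal of finite size corrections to scaling\\
in high Reynolds number turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Scaling exponents read from the flattest part of a turbulent spectrum carry
a finite size error, for which Grossmann, Lohse, L'vov, and Procaccia found
$\delta\zeta_m\propto Re^{-3/10}$. We show that this is not the limit set
by the finite scaling range, and we determine that limit. We assume that
forcing and viscosity add real power laws which decay at least as fast as
the two considered by these authors. Their number, exponents, and amplitudes
may be unknown, and $\zeta_m$ may be anomalous. We prove that an explicit
linear fit then gives $|\delta\zeta_m|\le Re^{-3\pi/20+o(1)}$ for every
order $m$, and amplifies errors in the data only by $O((\ln Re)^{1/3})$.
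No method, linear or not, guarantees a larger exponent without amplifying
them by a power of $Re$. The gain in the exponent is exactly $\pi/2$ for
any other pair of leading corrections as well. If runs at lower $Re$ are
also available, the sharp rate is $Re^{-\pi/4}$. If the two crossovers are
power series in known variables, it is $\exp(-Re^{3/20+o(1)})$.

\newpage
The exponents $\zeta_m$ of fully developed turbulence are defined at
infinite Reynolds number, but they have to be measured at finite $Re$. Any
comparison with the classical values $m/3$ \cite{k41}, or with a theory of
anomalous scaling, depends on how well the influence of the outer scale $L$
and of the viscous scale $\eta$ can be removed from the data. Even in wind
tunnels at Taylor-Reynolds numbers of several thousand, the local slopes
show no clean plateau \cite{kbb}.

Grossmann, Lohse, L'vov, and Procaccia \cite{gllp} balanced an anisotropic
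correction $\propto(kL)^{-2/3}$ \cite{lumley} against a viscous one
$\propto k\eta$ and obtained $\delta\zeta_m\propto Re^{-3/10}$. Lohse and
M\"uller-Groeling \cite{lmg} showed that the rate depends on the shape of
the crossovers and differs between $k$-space and $r$-space. For the third
order structure function the same kind of balance gives $Re^{-1/3}$ in
decaying and $Re^{-3/5}$ in forced turbulence \cite{third}. Such errors are
reduced in practice by extended self-similarity \cite{ess}, by projection
on the isotropic sector \cite{so3}, by joining runs at different $Re$
\cite{saw}, or by fitting correction terms \cite{fits}. Terms whose
exponents are known exactly can be eliminated by Richardson extrapolation
\cite{sidi}. The SO(3) analysis, however, points to infinitely many anomalous
correction exponents, of which only a few are known, and only approximately
\cite{so3}. For this situation we know of no proven rate better than that
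of the balance, and of no bound on what a better method could achieve.

In this letter we supply both, with matching exponents. As in \cite{gllp},
the form of the corrections is a scaling hypothesis and is not proved from
the Navier-Stokes equations. Our hypothesis contains that of \cite{gllp} as
a special case, and everything that we deduce from it is proved.

Fix the order $m$, write $\zeta=\zeta_m$, and let
$Z=-d\ln\langle|{\bf u}({\bf k})|^m\rangle/d\ln k$ be the local exponent.
(For structure functions put $k=1/r$.) With two wave numbers
$k_1\propto 1/L$ and $k_2\propto1/\eta$ we define
\begin{equation}
x=\ln(k/k_1),\qquad y=\ln(k_2/k),\qquad
x+y=T=\tfrac34\ln Re+O(1).
\label{xy}
\end{equation}
The hypothesis is that, for $x,y\ge0$,
\begin{equation}
Z=\zeta+\int_\Omega e^{-\omega x-\omega'y}\,d\mu(\omega,\omega'),
\qquad \|\mu\|\le A .
\label{hyp}
\end{equation}
The set $\Omega$ consists of all pairs $(\omega,0)$, $(0,\omega')$, and
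$(\omega,\omega')$ with real $\omega\ge a$ and $\omega'\ge b$. These are the
large scale, viscous, and mixed corrections. The amplitudes form an unknown
signed measure $\mu$, discrete or continuous, with total variation
$\|\mu\|$. The bound $A$ does not depend on $Re$. Only the thresholds
$a,b>0$ have to be known.

The spectrum $k^{-\zeta}[1+\alpha(kL)^{-2/3}]e^{-k/k_d}$ of \cite{gllp} has
\[
Z=\zeta+\frac{k}{k_d}-\frac23\sum_{j\ge1}\big[-\alpha(kL)^{-2/3}\big]^j .
\]
This is (\ref{hyp}) with $a=2/3$, $b=1$, and $A=5/3$, if we take
$k_1=(2|\alpha|)^{3/2}/L$ and $k_2=k_d$. Any further anisotropic sectors
and viscous terms above the thresholds may be added to it.

The usual balance is easily recovered. Let
\begin{equation}
1/c=1/a+1/b .
\end{equation}
At the point $ax=by=cT$ we have $|Z-\zeta|\le Ae^{-cT}\propto Re^{-3c/4}$,
and $c=2/5$ gives the $3/10$ law. No average of local slopes with positive
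weights has a better rate, since the admissible correction
$\frac A2(e^{-ax}+e^{-by})$ exceeds $\frac A2e^{-cT}$ everywhere. This
covers straight line fits in a log-log plot over any range.

Weights of both signs can cancel corrections, but they also amplify errors
in the data. We therefore let the measured $Z$ differ from (\ref{hyp}) by an
arbitrary function bounded by $\sigma>0$. A slope taken across a fixed ratio
of wave numbers is again of the form (\ref{hyp}), so $\sigma$ is of the
order of the relative error of the measured moments. Let $\E$ be the smallest
worst case error in $\zeta$ that any method can guarantee. Clearly
$\E\ge\sigma$. We call an accuracy $\sigma=\sigma(Re)$ {\it attainable} if
$\E\le\sigma Re^{o(1)}$, that is, if the exponent can be found about as
precisely as the data are known. There are three results, which are
evaluated in table 1.

\medskip\noindent
{\bf (I)} {\it From a single run, the accuracy $Re^{-\beta}$ is attainable
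if and only if $\beta\le\frac\pi2\cdot\frac34c$.}
\medskip

The method is as follows. Choose $M\ge3$ and put
\begin{equation}
\tau=cT(1-5/M^2)-M\ln(10M)-2c ,
\label{tau}
\end{equation}
which we suppose to be positive. Define
\begin{equation}
\omega_j=a\cosh t_j,\qquad \omega_j'=b\cosh t_j,\qquad
t_j=(j-\tfrac12)h,\qquad h=\pi/\tau ,
\label{nodes}
\end{equation}
for $j=1,2,\dots$, and end each of the two sequences with its first member
$\ge\pi\tau$. This leaves $O(T\ln T)$ exponents. They are not estimates of
the physical ones and do not depend on the data. Fit
\begin{equation}
\hat\zeta+\sum_j p_je^{-\omega_jx}+\sum_jq_je^{-\omega_j'y}
\label{fit}
\end{equation}
to the measured $Z$ on $1\le x\le T-1$ by ordinary linear least squares.
We shall prove that
\begin{equation}
|\hat\zeta-\zeta|\le M\big(2Ae^{-\pi\tau/2}+\sigma\big).
\label{upper}
\end{equation}
The choice $M=T^{1/3}$ gives $\tau=cT-O(T^{1/3}\ln T)$ and hence one half of
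(I). Every smaller $\beta$ is reached with an amplification $M$ that does not
grow with $Re$. The other half follows from
\begin{equation}
\E\ge\sigma\exp\left[0.3\,\frac{(\ell-cT)^{3/2}}{\ell^{1/2}}\right]
\qquad\mbox{if}\quad \ell\equiv\frac2\pi\ln\frac A\sigma>cT .
\label{lower}
\end{equation}
For $\sigma=Re^{-\beta}$ with $\beta>3\pi c/8$, the exponential in
(\ref{lower}) grows as a positive power of $Re$.

\medskip\noindent
{\bf (II)} {\it Suppose that the flow can also be measured at lower Reynolds
numbers, so that (\ref{hyp}) holds with one $\mu$ and data are given for all
$x,y\ge0$ with $x+y\le T$. Then $Re^{-\beta}$ is attainable if and only if
$\beta\le\frac\pi2\cdot\frac34\min(a,b)$.}

\medskip\noindent
{\bf (III)} {\it Suppose that only the pairs $(ja,0)$ and $(0,jb)$,
$j=1,2,\dots$, occur in (\ref{hyp}). Then from a single run the accuracy
$\exp(-Re^{\gamma})$ is attainable if $\gamma<3c/8$, and is not attainable
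if $\gamma>3c/8$.}
\medskip

Case (III) describes a product of two analytic crossover functions. It
contains the theory of \cite{gllp} to all orders in the anisotropy, where
the large scale factor is an even analytic function of $(kL)^{-1/3}$.

The factor $\pi/2$ has a simple origin. We shall see that combinations of the
functions $e^{-\omega_jx}$ are confined to $x\lesssim\tau/a$, and those of
the $e^{-\omega_j'y}$ to $y\lesssim\tau/b$. As long as $\tau<cT$, the two
families cannot imitate a constant, and the fit is stable. Over these
distances the slowest corrections decay only by $e^{-\tau}$, whereas the fit
suppresses all corrections by $e^{-\pi\tau/2}$.

We begin the proofs with two standard tools. A linear estimate is
$\hat\zeta=\int Z\,dw$, where the weight $w$ is a real measure with
$\int dw=1$ on the set where data are given. Its worst case error is
\begin{equation}
\R(w)=A\Delta(w)+\sigma\|w\|,\qquad
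\Delta(w)=\sup_{\Omega}\left|\int e^{-\omega x-\omega'y}\,dw\right| .
\label{risk}
\end{equation}
The first tool is that nonlinear methods do no better \cite{mr},
\begin{equation}
\E=\inf_w\R(w).
\label{dual}
\end{equation}
To see this, let ${\cal K}$ be the set of all sums of an admissible
correction and a continuous error bounded by $\sigma$. It is convex and
symmetric, and has interior points in the supremum norm. If a constant
$\lambda>0$ is not in ${\cal K}$, the Hahn-Banach theorem gives a measure
$w\ne0$ with $\lambda\int dw\ge A\Delta(w)+\sigma\|w\|$. After normalizing
$w$ we get $\lambda\ge\inf\R$. Thus every positive $\lambda<\inf\R$ lies in
${\cal K}$. Constant data $\zeta_0$ are then compatible with both
$\zeta=\zeta_0+\lambda$ and $\zeta=\zeta_0-\lambda$, so $\E\ge\lambda$. The
argument applies to all three cases, with $\Omega$ restricted in (III).

For a single run we introduce the entire functions
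\begin{equation}
W(s)=\int e^{-sx}dw,\qquad \tilde W(s)=\int e^{-sy}dw=e^{-sT}W(-s).
\label{W}
\end{equation}
Both equal $1$ at $s=0$, and both are bounded by $\|w\|$ where the real part
$\Re s$ is nonnegative. The second tool is the two-constants theorem
\cite{ransford}. If an entire function $V$ is bounded by $m_1$ for
$\Re s\ge0$ and by $m_2\le m_1$ on the ray $[a,\infty)$, then
\begin{equation}
\ln|V(s)|\le\ln m_1-\frac2\pi\ln\frac{m_1}{m_2}\;\Re\arcsin\frac sa ,
\qquad \Re s\ge0 .
\label{two}
\end{equation}
Indeed, $\frac2\pi\Re\arcsin(s/a)$ is bounded and harmonic in the slit half
plane, and equals $0$ on the imaginary axis and $1$ on the slit. An exponent
of the same arcsine form was found by Brown and Grabovsky \cite{bg} in a
related problem, the extrapolation of a completely monotone function over a
finite distance.

Next we show when a fit of the form (\ref{fit}) is stable. For this step the
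exponents $0<\omega_1<\dots<\omega_N$ are arbitrary. Put
\begin{equation}
B(s)=\prod_{j=1}^N\frac{\omega_j-s}{\omega_j+s}.
\end{equation}
For every sum $f(t)=\sum p_je^{-\omega_jt}$ and every $0<\kappa<\omega_1$,
\begin{equation}
\|f\|_{L^2(X,\infty)}\le\frac{e^{-\kappa X}}{B(\kappa)}\,
\|f\|_{L^2(0,\infty)} .
\label{tail}
\end{equation}
Confinement of this kind is familiar from the theory of M\"untz polynomials
\cite{muntz}. To prove (\ref{tail}), let $F(s)=\sum p_j/(s+\omega_j)$ be the
Laplace transform of $f$. The rational function $G(s)=F(-s)B(s)$ vanishes at
infinity and has poles only at the points $-\omega_j$. It is therefore the
transform of another such sum $f_1$. Since $|B|=1$ on the imaginary axis,
$f_1$ and $f$ have the same norm. Factor by factor we have
$|B(\kappa+iv)|\ge B(\kappa)$ for real $v$. Parseval's identity now gives
\[
\int_0^\infty e^{2\kappa t}f^2dt
=\int_{-\infty}^{\infty}\left|\frac{G(\kappa+iv)}{B(\kappa+iv)}\right|^2
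\frac{dv}{2\pi}
\le\frac1{B(\kappa)^{2}}\int_0^\infty e^{-2\kappa t}f_1^2\,dt
\le\frac1{B(\kappa)^{2}}\int_0^\infty f^2dt ,
\]
which implies (\ref{tail}).

Let $r=1-f-g$ be the residual of the best $L^2$ approximation of the constant
$1$ on the fit range by a large scale sum $f$ and a viscous sum $g$. The
constant in the fit (\ref{fit}) is the linear estimate with
\begin{equation}
dw=r\,dx/\|r\|_2^2,\qquad W(\omega_j)=\tilde W(\omega_j')=0,\qquad
\|w\|\le\sqrt T/\|r\|_2 .
\label{ols}
\end{equation}
Regard $f$ as a function of $x-1\in(0,\infty)$ and $g$ as a function of
$y-1\in(0,\infty)$, and let $S$ be the sum of their $L^2$ norms on these half
lines. Suppose that at most the fraction $\theta=1/(5M)$ of the norm of $f$
lies beyond $X$, that the same holds for $g$ beyond $Y$, and that
\begin{equation}
X+Y+4T/M^2\le T-2,\qquad M\ge2 .
\label{gap}
\end{equation}
We claim that $\|w\|\le M$. Note first that $\|r\|_2\le\sqrt T$. On
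$0\le x-1\le X$ we have $f=1-r-g$, and only the tail of $g$ enters there.
Adding the tail of $f$, we find that the norm of $f$ is at most
$2\sqrt T+\theta S$. The same holds for $g$, and so
$S\le4\sqrt T/(1-2\theta)\le5\sqrt T$. By (\ref{gap}) there is a middle
interval of length $4T/M^2$ on which only the two tails are present. Hence
\[
\|r\|_2\ge2\sqrt T/M-\theta S\ge\sqrt T/M ,
\]
and the claim follows from (\ref{ols}).

We now take the exponents (\ref{nodes}), and denote by $B_\infty$ the product
over all $j\ge1$. For $0<z<1$ we have
\[
-\ln B_\infty(az)=\sum_{j\ge1}\phi(t_j),\qquad
\phi(t)=\ln\frac{\cosh t+z}{\cosh t-z},\qquad
\int_0^\infty\phi\,dt=\pi\arcsin z .
\]
(The derivative of the integral with respect to $z$ is $\pi/\sqrt{1-z^2}$.)
Since $\phi$ decreases, the sum is at most $\phi(0)+\tau\arcsin z$. For
$z=1/M\le1/3$ this is at most $\ln2+\tau(z+z^3)$. As
$B(az)\ge B_\infty(az)$, eq.\ (\ref{tail}) with $\kappa=a/M$ and its viscous
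counterpart give tail fractions of at most $1/(5M)$ for
\[
aX=bY=\tau(1+M^{-2})+M\ln(10M).
\]
By (\ref{tau}) and $\tau\le cT$ these values satisfy (\ref{gap}). Therefore
$\|w\|\le M$.

It remains to bound $\Delta(w)$. The points (\ref{nodes}) are the half line
version of Zolotarev's points of rational approximation \cite{zol}, and we
need the following property:
\begin{equation}
e^{-s}|B(s)|\le2e^{-\pi\tau/2}\qquad\mbox{for all }s\ge a .
\label{zol}
\end{equation}
Put $s=a\cosh u$ and $\chi(t)=\ln\coth(t/2)$. From
$\frac{\cosh t-\cosh u}{\cosh t+\cosh u}=\tanh\frac{t-u}2\tanh\frac{t+u}2$
we get
\[
-\ln|B_\infty(s)|=\sum_{j=-\infty}^{\infty}\chi(|t_j-u|).
\]
The distances $|t_j-u|$ come in pairs $nh+d$ and $nh+h-d$, with
$n=0,1,\dots$ and $0\le d\le h$. Since $\chi$ is convex, the sum is smallest
for $d=h/2$. With $q=e^{-h/2}$ and $q'=e^{-2\pi\tau}$, the product formulas
for the theta constants and Jacobi's transformation \cite{ww} give
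\[
|B_\infty(s)|\le\prod_{n\ge0}\left(\frac{1-q^{2n+1}}{1+q^{2n+1}}\right)^2
=\frac{\vartheta_4(q)}{\vartheta_3(q)}
=\frac{\vartheta_2(q')}{\vartheta_3(q')}\le2q'^{1/4}=2e^{-\pi\tau/2}.
\]
For $s\ge\pi\tau/2$, eq.\ (\ref{zol}) is trivial because $|B|\le1$. For
smaller $s$ the omitted factors have $s/\omega_j\le1/2$, so that
\[
\ln\left|\frac{B(s)}{B_\infty(s)}\right|\le3s\sum_{j>N}\frac1{\omega_j}
\le\frac{3s}{ah}\int_{t_N}^\infty\frac{dt}{\cosh t}
\le\frac{6s}{h\omega_N}\le\frac{6s}{\pi^2}<s .
\]
This proves (\ref{zol}).

The weight $w$ is supported in $x\ge1$. Thus $e^sW(s)$ is bounded by $\|w\|$
in the right half plane, and it vanishes at the zeros of $B$. The maximum
principle, applied to $e^sW/B$, gives $|W(s)|\le\|w\|\,|e^{-s}B(s)|$. By
(\ref{zol}),
\begin{equation}
|W(s)|\le2\|w\|e^{-\pi\tau/2},\qquad s\ge a ,
\label{ray}
\end{equation}
and likewise for $\tilde W$ and $s\ge b$. This bounds the pure corrections.
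For a mixed one with $s=\omega-\omega'\ge0$, the integral in (\ref{risk})
equals $e^{-\omega'T}W(s)$. Eqs.\ (\ref{ray}) and (\ref{two}), with
$m_1=2\|w\|$, give $|W(s)|\le2\|w\|e^{-\tau\min(s/a,1)}$. From $T\ge\tau/c$
and $\omega'\ge b$ we have $\omega'T\ge\tau\omega'/a+\tau$. Since
$\min(s/a,1)+\omega'/a\ge1$, the integral is at most $2\|w\|e^{-2\tau}$ in
modulus. The case $\omega<\omega'$ is symmetric. As $2>\pi/2$, we conclude
that
\begin{equation}
\Delta(w)\le2\|w\|e^{-\pi\tau/2}\qquad\mbox{whenever }0<\tau\le cT .
\label{bias}
\end{equation}
Together with $\|w\|\le M$ this proves (\ref{upper}).

For the converse let $w$ be any weight and write $\R=\R(w)$. By (\ref{risk})
we may apply (\ref{two}) to $W$ and $\tilde W$ with $m_1=\R/\sigma$ and
$m_2=\R/A$. For $\Re s\ge0$ this gives
\begin{equation}
\begin{aligned}
\ln|W(s)|&\le\ln(\R/\sigma)-\ell\,\Re\arcsin(s/a),\\
\ln|W(-s)|&\le\ln(\R/\sigma)-\ell\,\Re\arcsin(s/b)+T\,\Re s .
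\end{aligned}
\label{halves}
\end{equation}
The mean of the subharmonic function $\ln|W|$ over a circle $|s|=\rho$ is at
least $\ln|W(0)|=0$. For $0<v\le1$, termwise integration yields an
alternating series with decreasing terms,
\[
\frac12\int_{-\pi/2}^{\pi/2}\Re\arcsin(ve^{i\varphi})\,d\varphi
=v-\frac{v^3}{18}+\frac{3v^5}{200}-\dots\ge v-\frac{v^3}{18}.
\]
We take $\rho=ct$ with $0<t\le1$, use one line of (\ref{halves}) on each half
of the circle, and note that $a^{-3}+b^{-3}\le c^{-3}$. The result is
\[
\pi\ln(\R/\sigma)\ge t(\ell-cT)-\ell t^3/18 .
\]
For $t^2=(\ell-cT)/\ell$ the right hand side is
$\frac{17}{18}(\ell-cT)^{3/2}\ell^{-1/2}$. Since $17/(18\pi)>0.3$,
eq.\ (\ref{dual}) gives (\ref{lower}). This completes the proof of (I).

To prove (II), let $c_*=\min(a,b)$. The construction above also works with
one family of exponentials. We then drop $g$, set $Y=0$, and replace both $a$
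and $c$ by $c_*$. Applied to an interval of length $i=0,1,2,\dots$, it gives
a weight $u_i$ on $[0,i]$ with $\|u_i\|\le M$, whose Laplace transform obeys
$U_i(0)=1$ and
\[
|U_i(s)|\le Ke^{-pi}\quad(s\ge c_*),\qquad
p=\tfrac\pi2c_*(1-5/M^2),\quad K=2Me^{\frac\pi2[M\ln(10M)+2c_*]} .
\]
When $i$ is so small that (\ref{tau}) is not positive, a unit mass at the
origin satisfies these bounds. Let $n$ be the integer part of $T$ and put
$u_{-1}=0$. Following Smolyak's construction of sparse grids \cite{smolyak},
we define
\begin{equation}
dw(x,y)=\sum_{i=0}^n\big[du_i(x)-du_{i-1}(x)\big]\,du_{n-i}(y).
\end{equation}
This weight is supported in $x+y\le T$, has total mass one, and satisfies
$\|w\|\le2(n+1)M^2$. The integral in (\ref{risk}) becomes
$\sum_i[U_i(\omega)-U_{i-1}(\omega)]U_{n-i}(\omega')$. It equals
$U_n(\omega)$ for $\omega'=0$ and $U_n(\omega')$ for $\omega=0$. For a mixed
pair each term is at most $2K^2e^{-p(n-1)}$ in modulus. With $M=T^{1/3}$ we
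obtain
\[
\Delta(w)\le2(n+1)K^2e^{-p(n-1)}
=\exp\big[-\tfrac\pi2c_*T+O(T^{1/3}\ln T)\big].
\]
Conversely, let $a\le b$, say. The marginal in $x$ of any weight on the
triangle is a weight on $[0,T]$ which obeys (\ref{halves}) without the term
containing $b$. Hence (\ref{lower}) holds with $c_*$ in place of $c$, and
(II) is proved.

To prove (III) we use the fit (\ref{fit}) with $\omega_j=ja$,
$\omega_j'=jb$, and $j\le N$. The product telescopes, $B(a/2)=1/(2N+1)$. With
$M=2\sqrt T$, eq.\ (\ref{tail}) gives the required tail fractions for
$aX=bY=2\ln[10\sqrt T(2N+1)]$. Condition (\ref{gap}) therefore holds for the
largest $N$ with
\[
2N+1\le e^{c(T-3)/2}/(10\sqrt T),
\]
which is of the order $Re^{3c/8}/\sqrt{\ln Re}$. The first $N$ terms of each
series are removed exactly, and every other exponential is below $e^{-cN}$
on the fit range. Thus
\begin{equation}
|\hat\zeta-\zeta|\le2\sqrt T\,\big(Ae^{-cN}+\sigma\big),
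\end{equation}
which is the first half of (III).

For the second half let $N\ge1$ be any integer with
$3\cdot8^N\sigma\le A$, let $w$ be any weight, and write
$\Delta=\Delta(w)$. We have $|W(\omega_j)|\le\Delta$ and
\[
\sum_{j=1}^N\frac1{\omega_j|B'(\omega_j)|}
=\sum_{j=1}^N\binom{N+j}{j}\binom Nj\le8^N .
\]
The sum of the pole parts of $W/B$ is therefore bounded by $8^N\Delta$ on the
imaginary axis and by $2\cdot8^N\Delta$ for $|s|\le a/2$. We subtract it and
apply the maximum principle in the right half plane. For $\Re s\ge0$ and
$|s|\le a/2$ we get
\[
|W(s)/B(s)|\le\|w\|+3\cdot8^N\Delta\le\R/\sigma .
\]
In the same half disc,
\[
\ln|B(s)|=-2\,\Re\sum_{j=1}^N{\rm artanh}\frac{s}{ja}
\le1-\frac{2\ln N}{a}\,\Re s .
\]
The corresponding bounds hold for $\tilde W$ with $b$ in place of $a$.
Averaging $\ln|W|$ over the circle $|s|=c/2$ as before, we find
$0\le\ln(\R/\sigma)+1+(cT/2-\ln N)/\pi$. By (\ref{dual}),
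\begin{equation}
\E\ge\frac\sigma e\,\big(Ne^{-cT/2}\big)^{1/\pi}.
\end{equation}
For $\sigma=\exp(-Re^\gamma)$ we can take $N\propto Re^\gamma$. The ratio
$\E/\sigma$ then grows at least like $Re^{(\gamma-3c/8)/\pi}$, and (III) is
proved.

The gain in (I) does not require that the expansion (\ref{hyp}) converge, and
it survives logarithmic factors. Suppose only that, for every $Q$, the
difference $Z-\zeta$ is a finite combination of terms
$x^iy^je^{-\omega x-\omega'y}$ with $(\omega,\omega')\in\Omega$, plus a
remainder $O(e^{-Qx}+e^{-Qy})$, with constants independent of $Re$. Apply the
method to the range $\varepsilon T\le x\le(1-\varepsilon)T$ and take
$Q=\pi c/(2\varepsilon)$. The remainder is $O(e^{-\pi cT/2})$ there and can be
counted as part of $\sigma$. Since $y=T-x$, the logarithmic factors produce
powers of $T$ and derivatives of the integral $\Psi$ in (\ref{risk}) with
respect to one nonzero exponent. The Landau-Kolmogorov inequality on a half
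line \cite{lk}, $\sup|\Psi^{(i)}|\le
C_{i,n}(\sup|\Psi|)^{1-i/n}(\sup|\Psi^{(n)}|)^{i/n}$, bounds these derivatives
by $C_{i,n}\Delta^{1-i/n}(MT^n)^{i/n}$. As $\varepsilon$ and $1/n$ may be
arbitrarily small, every $\beta<3\pi c/8$ remains attainable.

Our results concern rates. The constants in (\ref{tau}) are not optimized, and
they make $\tau$ positive only far beyond accessible Reynolds numbers. At a
given $Re$ one would instead use (\ref{bias}), which holds for every
$\tau\le cT$, and compute $\|w\|$ from the fit functions. We have not applied
the method to data. A simple example shows, however, that signed weights
already help over a realistic range. Let $a=2/3$, $b=1$, and $T=7.5$, so that
$k_2/k_1\approx1800$. The plateau value $Z(x=4.5)$ has
$\Delta=e^{-3}\approx0.050$. Now consider
\[
\hat\zeta=\tfrac32Z(x=4.5)-\tfrac14Z(x=2.25)-\tfrac14Z(x=6).
\]
For a pure correction, the integral in (\ref{risk}) lies between
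$\frac54v^2-\frac14v$ and $\frac32v^2-\frac14v$ with some $0<v\le e^{-3/2}$.
For a mixed one it lies between $-\frac12e^{-9/2}$ and $\frac32e^{-6}$. Hence
$\Delta<0.019$, at the price of $\|w\|=2$.

In summary, the $Re^{-3/10}$ law is the error of reading an exponent from the
plateau, and the same data determine the exponent more accurately. If the
corrections are real power laws with unknown exponents above the same
thresholds, the finite size error can be reduced stably to $Re^{-3\pi/20}$
with one run and to $Re^{-\pi/4}$ with a series of runs. Asymptotically, an
anomaly of size $\delta\zeta_m$ can thus be told from a finite size effect at
$Re\sim|\delta\zeta_m|^{-2.12}$ or $|\delta\zeta_m|^{-1.27}$, instead of
$|\delta\zeta_m|^{-10/3}$. Both rates are optimal within the class
(\ref{hyp}). Any further stable gain must come from dynamical information
beyond it, such as the exact correction exponents used in (III).

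\newpage
\centerline{\bf Tables}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$a$ & $b$ & $\beta$, balance & $\beta$, case (I) & $\beta$, case (II)
& $\gamma$, case (III)\\
\hline
$2/3$ & $1$ & $3/10$ \cite{gllp} & $3\pi/20\approx0.47$
& $\pi/4\approx0.79$ & $3/20$\\
$2/3$ & $4/3$ & $1/3$ \cite{third} & $\pi/6\approx0.52$
& $\pi/4\approx0.79$ & $1/6$\\
$2$ & $4/3$ & $3/5$ \cite{third} & $3\pi/10\approx0.94$
& $\pi/2\approx1.57$ & $3/10$\\
\hline
\end{tabular}
\end{center}

\centerline{\bf Table 1}\noindent
Exponents of the finite size error $Re^{-\beta}$ or $\exp(-Re^\gamma)$. The
first row has the thresholds of the anisotropically forced spectra of
\cite{gllp}. The other two have those of the third order structure function
in decaying and in forced turbulence. If intermittency changes the factor
$3/4$ in (\ref{xy}), all rates in a row change in the same proportion.

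\end{document}
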